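# On $k$-invertibility preserving mappings, linearization and Property $kL$

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This note comes from an attempt to see directly why a linear mapping must be almost multiplicative if it preserves invertibility of large enough matrices. Kaplansky [6] asked when a unital linear mapping which preserves invertibility is a Jordan homomorphism. For a mapping $\varphi$ of a matrix algebra $\mathcal A$ into $M_n(\mathbb C)$ this can fail, even modulo the Jacobson radical of the algebra generated by the image. Christensen [3] found a remedy in the mappings $\varphi_k:M_k(\mathcal A)\to M_k(M_n(\mathbb C))$ obtained by applying $\varphi$ to each entry. His main result [3, Theorem 4.6] says that $\varphi$ is a homomorphism modulo the radical if and only if $\varphi_k$ preserves invertibility for $k=t+3$, where $t$ is the semi-simple defect of $\varphi(\mathcal A)$.

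The proof in [3] rests on a generalization of the Gleason–Kahane–Żelazko Theorem from [2], which turns preservation of invertibility into the identities $\operatorname{tr}\varphi(a^m)=\operatorname{tr}\varphi(a)^m$. Another route is through the theorem of Klep and Volčič on singular loci of matrix pencils [7, Theorem 3.6], which gives the equivalence when all $k$ are allowed. Their proof uses a recursive linearization, generic matrices and Procesi's theory of trace identities, and the matrix sizes it yields are exponential. For surjections between semi-simple Banach algebras $k=2$ is enough, by Cui and Hou [4], but the difficulty here is that $\varphi(\mathcal A)$ need not be an algebra.

In Section 4 we prove Christensen's theorem, with his value of $k$, by evaluating one determinant. We write down a matrix $T$ which has $a$, $b$ and $ab$ among its entries and is a product of two unitriangular matrices. Its image satisfies
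$$\det\varphi_k(T)=\det\big(I-s(\varphi(ab)-\varphi(a)\varphi(b))\,\varphi(c_1)\cdots\varphi(c_{k-2})\big),$$
where $s$ is an arbitrary scalar. This determinant never vanishes, so the product following $s$ is nilpotent, and the theorem follows by taking traces. No result from [2], [3] or [7] is used, and $\mathcal A$ may be any unital complex algebra. After the proof we add two complements: $k$ can be roughly halved, and it cannot be taken of the order $\sqrt t$, a possibility raised in [3] for Property $kL$.

In Section 3 the same matrix gives the companion theorem of [3] on simultaneous triangularization. That section is not needed for Section 4.

Section 2 contains the two lemmas we use, and both are of a familiar kind. The first is the classical trace test for the radical, in the form used in [3]. The second is an instance of Higman's linearization [5], which is also the starting point of [7], and the cyclic arrangement of the entries occurs in [3]. Our contribution is to put the relation $ab-a\cdot b=0$ inside the cycle, so that the matrix is invertible for a trivial reason and the hypothesis applies to it at once.

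## 2. Preliminary observations

In this section $\mathcal L$ is a subspace of $M_n(\mathbb C)$ containing $I$, $\mathcal B$ is the algebra it generates, and $\mathcal J$ is the Jacobson radical of $\mathcal B$. Recall that $\mathcal J$ is a nilpotent ideal which contains every right ideal consisting of nilpotent elements. Let $\mathcal L^m$ be the span of the products of $m$ elements of $\mathcal L$.

**2.1 Definition** ([3]). The *semi-simple defect* $\operatorname{sd}(\mathcal L)$ is the least integer $t\ge0$ with $\mathcal L^{t+1}+\mathcal J=\mathcal B$.

The spaces $\mathcal L\subseteq\mathcal L^2\subseteq\cdots$ increase strictly until they reach $\mathcal B$, since $\mathcal L^m=\mathcal L^{m+1}$ makes $\mathcal L^m$ an algebra. Hence
$$\operatorname{sd}(\mathcal L)\le\dim\mathcal B-\dim\mathcal L.\tag{1}$$

**2.2 Lemma.** *Let $t=\operatorname{sd}(\mathcal L)$ and $x\in\mathcal B$. If $\operatorname{tr}(xw)=0$ for all $w\in\mathcal L^{t+1}$, then $x\in\mathcal J$.*

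*Proof.* The trace vanishes on $x\mathcal J$, whose elements are nilpotent, and so on all of $x\mathcal B=x\mathcal L^{t+1}+x\mathcal J$. All positive powers of an element of $x\mathcal B$ lie in $x\mathcal B$ and thus have trace zero. So the right ideal $x\mathcal B$ consists of nilpotent matrices, and $x\in\mathcal J$. $\square$

For elements $p,a,b,c_1,\dots,c_m$ of a unital ring $R$, with $m\ge1$, we define a matrix in $M_{m+2}(R)$ by
$$T(p,a,b;c_1,\dots,c_m)=\begin{pmatrix}
1&a&-p&&&\\
&1&-b&&&\\
&&1&-c_1&&\\
&&&\ddots&\ddots&\\
&&&&1&-c_{m-1}\\
-c_m&&&&&1
\end{pmatrix}.$$
Blank entries are zero. For $m=1$ the third and last row is $(-c_1,0,1)$.

**2.3 Lemma.** *Let $T$ be this matrix and let $w=c_1\cdots c_m$.*

(i) *If $p=ab$, then $T$ is invertible in $M_{m+2}(R)$.*

(ii) *If $R=M_n(\mathbb C)$, then $\det T=\det\big(I-(p-ab)w\big)$.*

*Proof.* Let $v$ be the column with entries
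$$1,\quad bw,\quad c_1\cdots c_m,\quad c_2\cdots c_m,\quad\dots,\quad c_m.$$
The first entry of $Tv$ is $1+abw-pw$ and the others are zero. Let $V$ be the identity matrix with its first column replaced by $v$. Then $V$ is lower unitriangular, and $TV$ is $T$ with its first column replaced by $Tv$. So $TV$ is upper triangular with diagonal $(1-(p-ab)w,1,\dots,1)$. Both statements follow. $\square$

## 3. Property $kL$ and triangularization

Property $L$ of Motzkin and Taussky [8] concerns the characteristic roots of pencils with scalar coefficients. The following version, from [3], allows matrix coefficients.

**3.1 Definition.** Let $\mathcal S\subseteq M_n(\mathbb C)$, and let the characteristic roots of each $a\in\mathcal S$ be numbered $\lambda_1(a),\dots,\lambda_n(a)$. Then $\mathcal S$ has *Property $kL$* if
$$\det\Big(zI-\sum_\nu x_\nu\otimes a_\nu\Big)=\prod_{i=1}^n\det\Big(zI-\sum_\nu\lambda_i(a_\nu)x_\nu\Big)\tag{2}$$
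for all $z\in\mathbb C$ and all finite families $a_\nu\in\mathcal S$, $x_\nu\in M_k(\mathbb C)$.

**3.2 Theorem** ([3, Theorem 3.6]). *Let $\mathcal L=\operatorname{span}(\mathcal S\cup\{I\})$, $t=\operatorname{sd}(\mathcal L)$ and $k=t+3$. Then $\mathcal S$ is simultaneously triangularizable if and only if it has Property $kL$ for some numbering of the roots.*

*Proof.* If $\mathcal S$ is triangular, number the roots along the diagonal. Then $\sum a_\nu\otimes x_\nu$ is block triangular, and (2) follows.

Conversely, assume (2). Take $s\in\mathbb C$ and $a,b,c_1,\dots,c_m\in\mathcal S$ with $1\le m\le t+1$, and put $w=c_1\cdots c_m$. The matrix $T(0,sa,b;c_1,\dots,c_m)$, enlarged to size $k$ by an identity block, has the form $I-\sum x_\nu\otimes a_\nu$ with all $a_\nu\in\mathcal S$. Lemma 2.3 (ii), applied on both sides of (2) with $z=1$, gives
$$\det(I+s\,abw)=\prod_{i=1}^n\big(1+s\,\lambda_i(a)\lambda_i(b)\lambda_i(c_1)\cdots\lambda_i(c_m)\big).$$
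The right side is symmetric in $a$ and $b$, so the coefficient of $s$ shows that $\operatorname{tr}((ab-ba)w)=0$. This also holds for $w=I$, and hence for all $w\in\mathcal L^{t+1}$. By Lemma 2.2 the algebra $\mathcal B/\mathcal J$ is commutative. The composition factors of the $\mathcal B$-module $\mathbb C^n$ are simple $\mathcal B/\mathcal J$-modules, so they are one-dimensional and $\mathcal S$ is triangularizable. $\square$

## 4. $k$-invertibility preserving mappings

Let $\mathcal A$ be a unital complex algebra and $\varphi:\mathcal A\to M_n(\mathbb C)$ a linear mapping with $\varphi(1)=I$. We use the notation of Section 2 with $\mathcal L=\varphi(\mathcal A)$.

**4.1 Definition** ([3]). The mapping $\varphi$ is *$k$-invertibility preserving* if $\varphi_k(X)$ is invertible for every invertible $X\in M_k(\mathcal A)$. It is a *homomorphism modulo the radical* if $\varphi(ab)-\varphi(a)\varphi(b)\in\mathcal J$ for all $a,b\in\mathcal A$.

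We now come to the main result.

**4.2 Theorem** ([3, Theorem 4.6]). *Let $t=\operatorname{sd}(\varphi(\mathcal A))$ and $k=t+3$. Then $\varphi$ is $k$-invertibility preserving if and only if it is a homomorphism modulo the radical. In that case it is $j$-invertibility preserving for every $j$. Moreover $t\le\dim\mathcal B-\dim\varphi(\mathcal A)$.*

*Proof.* Suppose $\varphi$ is $k$-invertibility preserving. Let $a,b,c_1,\dots,c_{t+1}\in\mathcal A$ and put
$$x=\varphi(ab)-\varphi(a)\varphi(b),\qquad w=\varphi(c_1)\cdots\varphi(c_{t+1}).$$
For every $s\in\mathbb C$ the $k\times k$ matrix $T(sab,sa,b;c_1,\dots,c_{t+1})$ is invertible by Lemma 2.3 (i). Hence so is its image under $\varphi_k$, which is
$$T\big(s\varphi(ab),s\varphi(a),\varphi(b);\varphi(c_1),\dots,\varphi(c_{t+1})\big).$$
By Lemma 2.3 (ii), $\det(I-sxw)\ne0$ for every $s$. So $xw$ has no nonzero eigenvalue, and $\operatorname{tr}(xw)=0$. The products $w$ span $\mathcal L^{t+1}$, and Lemma 2.2 gives $x\in\mathcal J$.

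Conversely, let $\varphi$ be a homomorphism modulo the radical and let $X\in M_j(\mathcal A)$ be invertible. Then $\varphi_j(X)\varphi_j(X^{-1})\in I+M_j(\mathcal J)$. The elements of $M_j(\mathcal J)$ are nilpotent, so $\varphi_j(X)$ is invertible. The estimate for $t$ is (1). $\square$

The proof of the theorem is now complete, and the rest of the section concerns the size of $k$. The diagonal of $T$ has not been used so far. In [3, Proposition 4.8] resolvents are used to obtain longer products when $k=2$, and a version for general $k$ is mentioned without being formulated. With Lemma 2.3 this idea gives the following.

**4.3 Proposition.** *Let $\mathcal A$ be finite dimensional and $t=\operatorname{sd}(\varphi(\mathcal A))$. If $\varphi$ is $k$-invertibility preserving for some $k\ge t/2+2$, then it is a homomorphism modulo the radical.*

*Proof.* Put $m=k-2$. For $m=0$ we define $T(p,a,b)=\left(\begin{smallmatrix}1-p&a\\-b&1\end{smallmatrix}\right)$, and Lemma 2.3 holds with $w=1$ and the same proof. If $u_0,\dots,u_m$ are invertible and $D=\operatorname{diag}(u_0,1,u_1,\dots,u_m)$, then
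$$T(p,a,b;c_1,\dots,c_m)-1+D=D\,T(u_0^{-1}p,u_0^{-1}a,b;u_1^{-1}c_1,\dots,u_m^{-1}c_m).\tag{3}$$
Take $u_j=1-z_jd_j$, with $d_j\in\mathcal A$ and $z_j\in\mathbb C$ so small that $u_j$ and $\varphi(u_j)$ are invertible. Put $r_j=\varphi(u_j)^{-1}$ and $x=\varphi(ab)-\varphi(a)\varphi(b)$.

With $(sab,sa)$ in place of $(p,a)$, the matrix (3) is invertible over $\mathcal A$ by Lemma 2.3 (i). Apply $\varphi_k$ to its left side, and then use (3) and Lemma 2.3 (ii) over $M_n(\mathbb C)$. We get
$$\det\big(I-s\,r_0\,x\,r_1\varphi(c_1)\cdots r_m\varphi(c_m)\big)\neq0\qquad(s\in\mathbb C).$$
So $r_0xr_1\varphi(c_1)\cdots r_m\varphi(c_m)$ has trace zero for all small $z_0,\dots,z_m$. Since $r_j=I+z_j\varphi(d_j)+\cdots$, the coefficient of $z_0\cdots z_m$ gives
$$\operatorname{tr}\big(x\,\varphi(d_1)\varphi(c_1)\cdots\varphi(d_m)\varphi(c_m)\,\varphi(d_0)\big)=0.$$
Thus the trace vanishes on $x\mathcal L^{2m+1}$. As $2m+1\ge t+1$, Lemma 2.2 applies. $\square$

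For $t=0$ this contains [3, Corollary 4.9]. Our last example shows that linear growth in $t$ cannot be avoided. It uses the Amitsur–Levitzki Theorem [1], which states that
$$\sum_{\sigma}\operatorname{sgn}(\sigma)\,Y_{\sigma(1)}\cdots Y_{\sigma(2k)}=0\qquad(Y_1,\dots,Y_{2k}\in M_k(\mathbb C)),$$
where $\sigma$ runs over all permutations of $\{1,\dots,2k\}$. Expressing this sum through the exterior algebra is an idea of Rosset [9].

**4.4 Example.** *For every $k\ge1$ there is a $k$-invertibility preserving mapping $\varphi$ with $\operatorname{sd}(\varphi(\mathcal A))<8k$ which is not a homomorphism modulo the radical.*

Let $r=2k$ and $W=\bigoplus_{j=0}^{r-1}\Lambda^j\mathbb C^r$, with the usual basis $e_S$ indexed by the proper subsets $S$ of $\{1,\dots,r\}$. Let $E_i$ be left exterior multiplication by $e_i$, where $e_1\wedge\cdots\wedge e_r$ is identified with $e_\emptyset$. Each $E_i$ raises the degree by one modulo $r$. Let $\mathcal A$ have basis $1,\xi_1,\dots,\xi_r$ with all $\xi_i\xi_j=0$, and put $\varphi(1)=I$ and $\varphi(\xi_i)=E_i$.

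Any $Y=\sum Y_i\otimes E_i$ with $Y_i\in M_k(\mathbb C)$ is nilpotent. Indeed, $Y^r$ acts on $\mathbb C^k\otimes e_\emptyset$ as the alternating sum above, which is zero, and every homogeneous vector is carried into that subspace by a power of $Y$. If $X=X_0\otimes1+\sum X_i\otimes\xi_i$ is invertible, then so is $X_0$, and hence so is
$$\varphi_k(X)=(X_0\otimes I)\Big(I+\sum X_0^{-1}X_i\otimes E_i\Big).$$
Thus $\varphi$ is $k$-invertibility preserving.

Next put $P=E_1\cdots E_r$ and $Q=E_r\cdots E_1$. Then $Pe_S=\pm e_S$ if $S$ is an initial segment of $\{1,\dots,r\}$, and $Pe_S=0$ otherwise. The same holds for $Q$ with final segments. So $\pm PQ$ is the coordinate projection onto $\mathbb Ce_\emptyset$. Write $E_S$ for the product of the $E_i$, $i\in S$, in increasing order. Then $E_{S'}PQE_{S^c}$ is, up to sign, the matrix unit taking $e_S$ to $e_{S'}$, and it has at most $4r-1$ factors. Hence $\mathcal B=\operatorname{End}(W)$, $\mathcal J=0$ and $\operatorname{sd}(\varphi(\mathcal A))<8k$. Finally $\varphi(\xi_1\xi_2)=0\ne E_1E_2$, so $\varphi$ is not a homomorphism modulo the radical. $\square$

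By Theorem 4.2 the defects of these examples tend to infinity with $k$. The set $\{E_1,\dots,E_r\}$ also has Property $kL$, with all roots zero, and it is not triangularizable. So in neither Theorem 3.2 nor Theorem 4.2 can $t+3$ be replaced by a function of $t$ which is $o(t)$.
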